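\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
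\newcommand{\ol}{\overline}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sca}[1]{\langle #1 \rangle}
\newcommand{\nor}[1]{\Vert #1 \Vert}
\newcommand{\head}[1]{\vspace{4pt}\noindent\textbf{#1}}

\begin{document}

\title[Quantum colourings of cycles]{Quantum colourings of cycles: non-injective sources and thirty-two colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L10, 46L06, 46L54, 68W15, 81P45}
\thanks{{\it Key words and phrases:} Injective factors, free products, quantum-LOCAL model, finitely dependent colourings.}

\begin{abstract}
Identical processors on a directed cycle share a copy of a fixed entangled state along every edge, and must choose colours so that neighbours differ.
We determine the commuting operator states for which this can be done with probability one, in a bounded number of rounds of finite dimensional communication.
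They are the states whose algebraic left kernel contains an element that is invertible in the spatial tensor product, and for these a single one-way round suffices.
The trace vector of a II$_1$ factor has this property if and only if the factor is not injective.
For a suitable free product we construct an error-free measurement with $32$ outcomes.
It follows that one-way one-round quantum algorithms, with finite dimensional messages and no prior entanglement, can $32$-colour directed cycles with high probability.
The previous bound in this problem of Gur and Li was $2 \cdot 10^4$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
\textbf{Framework.}
Colouring a directed cycle is the basic symmetry breaking task of distributed computing.
Every node runs the same program, talks to its neighbours for some rounds, and then announces one of finitely many colours.
Adjacent nodes must announce different colours.
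Classically the number of rounds has order $\log^* n$ on a cycle of length $n$, even with randomness \cite{CV86, Lin92, Nao91}.
In the language of probability, no proper colouring of $\bZ$ is a block factor of an independent process \cite{HSW17}.
Causality does not explain this obstruction, since Holroyd--Liggett \cite{HL16} have constructed a stationary $1$-dependent $4$-colouring of $\bZ$.
This left room for quantum processors, as modelled in \cite{GKM09}, to do better.

\head{Quantum colourings.}
Three recent papers form the background to this work.
Coiteux-Roy--Flin--de Gois--Renou--Suomela--Veeren \cite{CFG26} proved that identical processors with finitely many qubits need a linear number of rounds to $3$-colour a cycle with probability one.
Gur--Li \cite{GL26} related one-way one-round algorithms to decompositions of matrix spaces into nearly square-zero pieces, and showed that four colours are not enough, even with a small probability of error.
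Flin--Li--Suomela \cite{FLS26} then showed that $2 \cdot 10^4$ colours are enough to make the error on an edge arbitrarily small.
They also observed that a limit of their algorithms, which acts on infinite systems, makes no error at all.

\head{Commuting operator sources.}
Thus certainty is impossible for finite systems, but becomes possible for some infinite ones.
Infinite entanglement comes in many forms.
It can be a vector in a tensor product of Hilbert spaces, an infinite supply of EPR pairs, or the trace vector of an arbitrary II$_1$ factor.
In each case we have commuting von Neumann algebras $A$ and $B$ together with a unit vector $\Om$, and we call such a triple a \emph{source}.
We place an independent copy of the source on every edge, giving one algebra to each endpoint.

\head{Main results.}
We address two problems.
The first is raised by comparing \cite{CFG26} with \cite{FLS26}, and its formulation is ours.
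The second is \cite[Open Problem 1]{GL26}.
\begin{enumerate}
\item[(I)] Which sources allow cycles to be coloured with probability one in a bounded number of rounds?
\item[(II)] What is the least $q$ for which a one-way one-round quantum algorithm can $q$-colour directed cycles with high probability?
\end{enumerate}

We solve (I) for arbitrary sources and finite dimensional messages in Theorem \ref{T:char}.
Such a protocol exists if and only if there are $a_1, \dots, a_m \in A$ and $b_1, \dots, b_m \in B$ such that
\[
\sum_i a_i b_i \, \Om = 0
\qquad \text{and} \qquad
\sum_i a_i \otimes b_i \ \text{ is invertible in } A \vt B.
\]
There is no intermediate behaviour: either one round suffices, or a cycle of length $n$ requires at least $n/2 - 1$ rounds.
The second alternative holds whenever $A$ or $B$ is injective, so the lower bound of \cite{CFG26} survives the addition of any hyperfinite source.
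For the trace vector of a II$_1$ factor the first alternative is equivalent to non-injectivity.

We do not determine the number in (II).
We lower its upper bound from $2 \cdot 10^4$ to $32$ in Theorem \ref{T:findim}.
This is deduced from Theorem \ref{T:32}, which gives an error-free $32$-colouring for an explicit free product.

\head{Discussion of results.}
Section 2 fixes the model and records the theorems that we quote.

Section 3 deals with (I).
For necessity we feed the messages of a node back to the node itself, and dominate the resulting effects by projections in the left kernel of the source.
For sufficiency we turn one invertible element of the kernel into a measurement by averaging over a unitary group.

Section 4 deals with (II).
Twenty colours coming from finite dimensional subalgebras cover everything except a projection of small trace.
This projection is covered by twelve further colours, built from a free Haar unitary.
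These also contribute outside the projection, and the main estimate shows that the first twenty effects can be reduced to make room for that contribution.

\head{Notes and remarks.}
The use of off-diagonal corners as supports for colours is due to Gur--Li \cite{GL26}, and the discovery that boundedly many such corners can nearly cover the identity is due to Flin--Li--Suomela \cite{FLS26}.
The finite dimensional case of our lower bound is the theorem of \cite{CFG26}, which also passes from many rounds to one.
In Section 4 we use the antichain colouring of arcs from \cite{HE72}, and the orthogonality argument of Powers \cite{Pow75}.
Our proofs do not depend on the results of \cite{CFG26, FLS26, GL26}.

\section{Sources and their measurements}

\subsection{Von Neumann algebras}\label{Ss:vn}

We write $\odot$ for the algebraic tensor product and $\vt$ for the spatial tensor product of von Neumann algebras.
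Norms on $A \odot B$ are always spatial.
The normalized trace on $M_n$ is $\tr$, and the unnormalized trace is $\Tr$.
A \emph{tracial} von Neumann algebra $N$ comes with a faithful normal tracial state $\tau$.
For $x \in N$ we set $\ol{x} := JxJ$ on $L^2(N)$, so that $\ol{N} = N'$.
Free products are the reduced ones with respect to the traces.

We will need the following known results.
\begin{enumerate}
\item[(F1)] If $A \subseteq \B(H)$ is injective, then multiplication $A \odot A' \to \B(H)$ is contractive \cite{Con76, EL77}; see \cite[Sections 3.8 and 9.3]{BO08}.
\item[(F2)] If $N$ is a non-injective II$_1$ factor, then there are unitaries $u_1, \dots, u_k \in N$ with $\nor{\sum_i u_i \otimes \ol{u}_i} < k$; see \cite{Con76} and \cite[Lemma 2.2]{Haa85}.
\item[(F3)] The Markov operator of the simple random walk on the $4$-regular tree has norm $\sqrt{3}/2$. The return probabilities have generating function $G(s) = 3/(1 + \sqrt{4 - 3s^2})$ \cite{Kes59}.
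\item[(F4)] A free product of finitely many separable hyperfinite tracial von Neumann algebras has a trace preserving embedding in a tracial ultraproduct of matrix algebras \cite{Voi98}.
\end{enumerate}

\subsection{Sources}

\begin{definition}
A \emph{source} $\cS = (A, B, \Om)$ consists of commuting von Neumann algebras $A, B \subseteq \B(H)$ and a unit vector $\Om \in H$.
We write $\om$ for the vector state of $\Om$.
The \emph{node algebra} of $\cS$ is $A \vt B$, and the \emph{kernel} of $\cS$ is the left ideal
\[
\K(\cS) := \Big\{ \sum_i a_i \otimes b_i \in A \odot B \ \Big| \ \sum_i a_i b_i \, \Om = 0 \Big\}.
\]
\end{definition}

\begin{example}
A tracial von Neumann algebra $N$ defines the source $\cS(N) := (N, \ol{N}, 1)$ on $L^2(N)$.
For $N = M_n$ we identify $L^2(M_n)$ with $\bC^n \otimes \bC^n$ by $\sqrt{n}\, e_{ij} \mapsto \delta_i \otimes \delta_j$.
The identity matrix becomes the maximally entangled vector $\Phi = n^{-1/2} \sum_i \delta_i \otimes \delta_i$.
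The node algebra is $M_n \otimes M_n = \B(L^2(M_n))$, where
\[
(x \otimes \ol{y}) \xi = x \xi y^* \quad \text{for } x, y, \xi \in M_n.
\]
\end{example}

The \emph{$n$-th amplification} of a source is $\cS_n := (M_n \otimes A, M_n \otimes B, \Phi \otimes \Om)$, acting on $L^2(M_n) \otimes H$.
Its node algebra is $\B(L^2(M_n)) \otimes (A \vt B)$.
For $F$ in this algebra we write $F_\Phi \in A \vt B$ for the slice of $F$ by the vector state of $\Phi$.
By pairing the defining equation of $\K(\cS_n)$ with $\Phi$ we see that
\begin{equation}\label{eq:slice}
Z \in \K(\cS_n) \quad \text{implies} \quad Z_\Phi \in \K(\cS).
\end{equation}
Note also that $\cS(N)_n = \cS(M_n \otimes N)$.

\subsection{Colourings}

Consider a path with nodes $1, \dots, m$ and edges $0, \dots, m$, where node $i$ lies between edges $i-1$ and $i$.
Every edge carries a copy of $H$.
For $F \in A \vt B$ let $F^{(i)}$ be the operator $F$ acting on the legs $i-1$ and $i$ of $H^{\otimes (m+1)}$.
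Operators at different nodes commute, because $A$ commutes with $B$.
Set
\[
\sca{F}_m := \sca{F^{(1)} \cdots F^{(m)} \Om^{\otimes (m+1)}, \Om^{\otimes (m+1)}}.
\]
Slicing off the two outer legs gives
\begin{equation}\label{eq:two}
\sca{F}_2 = \om(ab), \quad \text{where } a = (\id \otimes \om)(F) \text{ and } b = (\om \otimes \id)(F).
\end{equation}

\begin{definition}
A positive $F \in A \vt B$ is \emph{null} if $\sca{F}_2 = 0$.
A \emph{$q$-colouring} of $\cS$ is a family of null elements $E_1, \dots, E_q$ with $\sum_c E_c = 1$.
\end{definition}

If every node of a cycle of length at least three performs the measurement $\{E_c\}$, then two given neighbours agree with probability $\sum_c \sca{E_c}_2$.
Thus a colouring of $\cS$ produces a proper colouring of the cycle with probability one.

\begin{proposition}\label{P:null}
Let $\cS = (A, B, \Om)$ be a source.
\begin{enumerate}
\item[\textup{(a)}] Suppose that $x \in A$ and $y \in B$ satisfy $xy\Om = 0$. If $0 \leq F \leq C \, x^*x \otimes y^*y$ for a constant $C$, then $F$ is null.
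\item[\textup{(b)}] If $F$ is null for $\cS_n$ and $g \in M_n$ is unitary, then $(g \otimes \ol{g}) F (g \otimes \ol{g})^*$ is null for $\cS_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The slices in (\ref{eq:two}) satisfy $a \leq C' x^*x$ and $b \leq C' y^*y$ for some $C'$.
As $A$ and $B$ commute we get $\om(ab) \leq C'^2 \nor{xy\Om}^2 = 0$.

(b) The vector $\Phi$ induces the trace on each copy of $M_n$.
Hence the slices of the conjugated element are $g a g^*$ and $\ol{g} b \ol{g}^*$.
The claim follows from $(g \otimes \ol{g}) \Phi = \Phi$.
\end{proof}

For a projection $e$ in a tracial von Neumann algebra $N$, we call $e \otimes (1 - \ol{e})$ the \emph{cut} of $e$.
By item (a), a positive element that is supported under a cut is null for $\cS(N)$.

\subsection{Protocols}

We now allow the nodes to communicate.
Each node has a memory of arbitrary dimension, and a left and a right message register of finite dimension.

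\begin{definition}
An \emph{$r$-round protocol} over a source $\cS$ consists of a Hilbert space $L = L_0 \otimes \bC^d \otimes \bC^d$ with $d < \infty$, a unit vector $\kappa \in L$, unitaries $U_0, \dots, U_r$, and positive elements $\pi_1, \dots, \pi_q$ with sum $1$.
All these operators belong to $A \vt B \vt \B(L)$.
\end{definition}

To run the protocol on a directed cycle, place $\Om$ on every edge and $\kappa$ at every node, and apply $U_0$ at all nodes.
In round $t = 1, \dots, r$ the right register of each node is exchanged with the left register of its successor, after which $U_t$ is applied at all nodes.
Finally every node measures $\{\pi_c\}$.
Local randomness and intermediate measurements are included, since their outcomes can be stored in $L_0$.
The protocol is \emph{exact} on the cycle if adjacent nodes agree with probability zero.
For the trivial source $A = B = \bC$ these are the anonymous quantum-LOCAL algorithms with finite dimensional messages.

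\section{Colouring with probability one}

\subsection{From protocols to the kernel}

An outcome that cannot occur at $m$ consecutive nodes is strictly triangular with respect to a pair of finite nests.

\begin{proposition}\label{P:nest}
Let $\cS = (A, B, \Om)$ be a source and let $F \in A \vt B$ be positive.
If $\sca{F}_m = 0$ for some $m$, then there is a projection $Z \in \K(\cS)$ such that $F \leq \nor{F} Z$.
\end{proposition}

\begin{proof}
We may assume that $F \leq 1$.
Define positive elements $b_j \in B$ and normal positive functionals $\vphi_j$ on $A$ by
\[
b_0 = 1, \qquad \vphi_j(a) = \om(a b_j), \qquad b_{j+1} = (\vphi_j \otimes \id)(F).
\]
Slicing off the edges $0, 1, \dots$ in turn shows that $\vphi_m(1) = \sca{F}_m = 0$.
Since $b_1 \leq b_0$, both sequences are decreasing by induction.
Let $e_j \in B$ be the support of $b_j$, let $f_j \in A$ be the support of $\vphi_j$, and set $f_{-1} = 1$.
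Then $f_{-1} \geq f_0 \geq \cdots \geq f_m = 0$ and $e_0 = 1$.
Therefore
\[
Z := \sum_{j=0}^m (f_{j-1} - f_j) \otimes e_j
\]
is a projection, and $1 - Z = \sum_{j=1}^m (f_{j-1} - f_j) \otimes (1 - e_j)$.

We have $\nor{b_j^{1/2} (1 - f_j) \Om}^2 = \vphi_j(1 - f_j) = 0$, and so $e_j (1 - f_j) \Om = 0$.
This shows that $Z \in \K(\cS)$.
Next let $p = f_{j-1} \otimes (1 - e_j)$ for $1 \leq j \leq m$.
Then
\[
(\vphi_{j-1} \otimes \id)(pFp) = (1 - e_j) b_j (1 - e_j) = 0.
\]
The functional $\vphi_{j-1}$ is faithful on $f_{j-1} A f_{j-1}$, so its slice map is faithful on $f_{j-1} A f_{j-1} \vt B$.
Hence $Fp = 0$.
It follows that $F(1 - Z) = 0$, and thus $F \leq \nor{F} Z$.
\end{proof}

\begin{proposition}\label{P:nec}
Let $\cS = (A, B, \Om)$ be a source.
If an $r$-round protocol over $\cS$ is exact on a cycle of length at least $2r+3$, then $\K(\cS)$ contains an element that is invertible in $A \vt B$.
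\end{proposition}

\begin{proof}
The exchange of two registers is the flip $\sum_\ga \ga \otimes \ga^*$, where $\ga$ runs over the matrix units of $M_d$.
Let $\al$ and $\be$ run over the $r$-tuples of matrix units, of which there are $D = d^{2r}$.
Define $V_{\al \be} \colon H \otimes H \to H \otimes H \otimes L$ by
\[
V_{\al \be} \, \xi := U_r (\al_r^* \otimes \be_r) U_{r-1} \cdots U_1 (\al_1^* \otimes \be_1) U_0 (\xi \otimes \kappa),
\]
where $\al_t^*$ acts on the left register and $\be_t$ on the right one.
For every colour $c$ form the positive matrix
\[
F_c := \big[ V_{\al \be}^* \, \pi_c \, V_{\al' \be'} \big]_{(\al, \be), (\al', \be')} \in M_D \otimes M_D \otimes (A \vt B),
\]
which we regard as an element of the node algebra of $\cS_D$.
The sum $V := \sum_\al V_{\al \al}$ is obtained by replacing every $\al_t^* \otimes \be_t$ with the flip of the two registers of a single node.
Thus $V$ is an isometry, and
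\begin{equation}\label{eq:loop}
\sum_c (F_c)_\Phi = D^{-1} \sum_c V^* \pi_c V = D^{-1} \cdot 1.
\end{equation}

We claim that $\sca{F_c}_m = 0$ for $m = 2r+2$.
Run the protocol on the path with nodes $1, \dots, m$ and edges $0, \dots, m$.
The left register of node $1$ and the right register of node $m$ have no partners.
In round $t$ apply arbitrary unitaries $x_t$ and $y_t$ to them, and let $\Psi(x,y)$ be the vector just before the final measurement.

Conjugate $\pi_c^{(r+1)} \pi_c^{(r+2)}$ backwards through the circuit.
The layers $U_t$ do not enlarge the set of nodes on which it acts, and each layer of exchanges adds at most one node on either side.
The nodes $1$ and $m$ are reached only through the exchanges of the first round.
Hence the resulting observable does not involve the $x_t$ or the $y_t$, and it is the same as on the cycle.
As $m$ consecutive nodes of the cycle meet $m+1$ distinct edges, its expectation is also the same, namely zero.
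Consequently
\[
\prod_{i=1}^m (\pi_c^{1/2})^{(i)} \, \Psi(x, y) = 0.
\]
The left hand side is linear in each $x_t$ and each $y_t$, and the unitaries span $M_d$.
We may therefore substitute matrix units for them.
After expanding the interior flips we obtain
\[
\sum_{\al^1, \dots, \al^{m-1}} \ \prod_{i=1}^m \big( \pi_c^{1/2} V_{\al^{i-1} \al^i} \big)^{(i)} \, \Om^{\otimes (m+1)} = 0
\quad \text{for all } \al^0, \al^m.
\]
The sum over $\al^0$ and $\al^m$ of the squared norms of these vectors equals $D^{m+1} \sca{F_c}_m$, which proves the claim.

Proposition \ref{P:nest}, applied to $\cS_D$, gives $Z_c \in \K(\cS_D)$ with $F_c \leq \nor{F_c} Z_c$.
By (\ref{eq:slice}) the element $\sum_c \nor{F_c} (Z_c)_\Phi$ belongs to $\K(\cS)$, and by (\ref{eq:loop}) it dominates $D^{-1} \cdot 1$.
\end{proof}

\subsection{From the kernel to colourings}

For $n \geq 2$ let $P$ be the projection onto $\bC \Phi \subseteq L^2(M_n)$.
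Let $\T$ be the average of the conjugations by $g \otimes \ol{g}$ over the unitary group of $M_n$.
The scalar and the traceless matrices are inequivalent irreducible subrepresentations of $L^2(M_n)$.
Schur's Lemma thus gives
\begin{equation}\label{eq:twirl}
\T(F) = P \otimes F_\Phi + (1 - P) \otimes \frac{(\Tr \otimes \id)(F) - F_\Phi}{n^2 - 1}
\end{equation}
for $F$ in the node algebra of $\cS_n$.
The conjugations form a compact set of linear maps on the finite dimensional space $\B(L^2(M_n))$.
By Carath\'eodory's Theorem, $\T$ is a finite convex combination of them.
In view of Proposition \ref{P:null}(b), it sends every null element to a finite sum of null elements.

\begin{proposition}\label{P:suf}
Let $\cS = (A, B, \Om)$ be a source.
If $\K(\cS)$ contains an element that is invertible in $A \vt B$, then some amplification of $\cS$ has a colouring.
\end{proposition}

\begin{proof}
Let $z = \sum_{i=1}^m a_i \otimes b_i$ be such an element, and set
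\[
h := m \sum_{i,j} (a_i \otimes b_j)^* (z z^*)^{-1} (a_i \otimes b_j).
\]
Choose a multiple $n \geq 2$ of $m$ with $n^2 \geq \nor{h}$.
Let $\{w_{ij}\}$ be real matrix units for a unital copy of $M_m$ in $M_n$, and put
\[
x := \sum_i w_{1i} \otimes a_i \in M_n \otimes A
\qquad \text{and} \qquad
y := \sum_j w_{1j} \otimes b_j \in M_n \otimes B.
\]
Since $w_{1i} w_{j1} = \delta_{ij} w_{11}$, we have $xy (\Phi \otimes \Om) = w_{11} \otimes \sum_i a_i b_i \Om = 0$.

Let $\ell_{ij}$ be the functional $\xi \mapsto \tr(w_{ji} \xi)$ on $L^2(M_n)$.
These functionals are mutually orthogonal, with $\nor{\ell_{ij}}^2 = 1/m$ and $\ell_{ij}(\Phi) = \delta_{ij}/m$.
Consider the row over $A \vt B$ given by
\[
S := m (\ell_{11} \otimes z^{-1}) (x \otimes y) = m \sum_{i,j} \ell_{ij} \otimes z^{-1} (a_i \otimes b_j).
\]
By the first expression and Proposition \ref{P:null}(a), the element $F := S^* S$ is null.
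By the second expression, $F_\Phi = 1$ and $(\Tr \otimes \id)(F) = h$.

The element $F' := e_{11} \otimes e_{22} \otimes (n^2 - h)$ is also null, where $e_{11}$ and $e_{22}$ are the standard minimal projections of $M_n$.
It satisfies $F'_\Phi = 0$ and $(\Tr \otimes \id)(F') = n^2 - h$.
Now (\ref{eq:twirl}) yields $\T(F) + \T(F') = 1$, and the left hand side is a finite sum of null elements.
\end{proof}

\subsection{The characterization}

We can now answer question (I).

\begin{theorem}\label{T:char}
Let $\cS = (A, B, \Om)$ be a source.
The following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] For some $r$, an $r$-round protocol over $\cS$ is exact on a cycle of length at least $2r+3$.
\item[\textup{(2)}] The kernel $\K(\cS)$ contains an element that is invertible in $A \vt B$.
\item[\textup{(3)}] Some amplification of $\cS$ has a colouring.
\item[\textup{(4)}] A one-round protocol over $\cS$, in which information is sent only to successors, is exact on all cycles of length at least three.
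\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{P:nec} and \ref{P:suf} show that (1) implies (2), and that (2) implies (3).
Suppose that $\cS_n$ has a colouring.
Every node prepares $\Phi \in \bC^n \otimes \bC^n$ and sends one half to its successor.
Each edge then carries a copy of $\cS_n$, and the nodes perform the measurement given by the colouring.
This proves (4), which clearly implies (1).
\end{proof}

\begin{corollary}\label{C:inj}
Let $\cS = (A, B, \Om)$ be a source such that $A$ or $B$ is injective.
If an $r$-round protocol over $\cS$ is exact on a cycle of length $n$, then $r \geq n/2 - 1$.
\end{corollary}

\begin{proof}
By (F1), multiplication extends to a unital $*$-homomorphism on the norm closure of $A \odot B$ in $A \vt B$.
An element of this C*-subalgebra that is invertible in $A \vt B$ is invertible in the subalgebra.
Its image is then invertible, and cannot annihilate $\Om$.
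Hence item (2) of Theorem \ref{T:char} fails, and so $n \leq 2r+2$.
\end{proof}

\begin{corollary}\label{C:II1}
Let $N$ be a \textup{II}$_1$ factor.
Then $\cS(N)$ satisfies the conditions of Theorem \ref{T:char} if and only if $N$ is not injective.
\end{corollary}

\begin{proof}
One direction is Corollary \ref{C:inj}.
For the other, take unitaries as in (F2).
Then $1 - k^{-1} \sum_i u_i \otimes \ol{u}_i$ is invertible.
It lies in the kernel, because every $u_i \ol{u}_i$ fixes the trace vector.
\end{proof}

\section{Colouring with thirty-two colours}

\subsection{A free Haar unitary}

Let $u$ be the generating Haar unitary of $L(\bZ)$, and write
\[
M_2 * L(\bZ) = M_2 \otimes N_0,
\]
where $N_0$ is the relative commutant of $M_2$.
Set $\N_0 := N_0 \vt \ol{N}_0$.
For a matrix $X$ over $\N_0$, let $\bE(X)$ be the scalar matrix obtained by applying the trace of $\N_0$ to every entry.
We write $\mathrm{t} := \tr \circ \, \bE$ for the trace on $M_2(\N_0)$.

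The Pauli matrices $\si_0 = 1, \si_1, \si_2, \si_3$ form an orthonormal basis of $L^2(M_2)$.
In this basis the node algebra of $\cS(M_2 \otimes N_0)$ is $M_4(\N_0)$.
Let $\iota_0, \dots, \iota_3$ be the corresponding scalar basis columns, and let $W := u \otimes \ol{u} \in M_4(\N_0)$.
For $0 \leq \be \leq 3$ define
\[
R_\be := \begin{bmatrix} \iota_\be^* \\ - \iota_\be^* W \end{bmatrix} \in M_{2,4}(\N_0)
\qquad \text{and} \qquad
H_\be := \begin{bmatrix} 0 & \iota_\be^* W^* \iota_0 \\ \iota_\be^* W \iota_0 & 0 \end{bmatrix} \in M_2(\N_0).
\]
Direct computations give
\begin{equation}\label{eq:R}
\La := R_0 R_0^* = 1 - H_0,
\qquad
R_\be R_0^* = - H_\be \ \text{ for } \be \neq 0,
\qquad
\sum_{\be = 0}^3 R_\be^* R_\be = 2.
\end{equation}

\begin{proposition}\label{P:tree}
The positive matrix $\La$ is invertible, and
\[
\nor{\La^{-1}} = 4 + 2\sqrt{3}, \qquad \mathrm{t}(\La^{-1}) = \frac{3}{2}, \qquad \mathrm{t}(\La^{-2}) = \frac{15}{4}.
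\]
\end{proposition}

\begin{proof}
The unitaries $\si_\ga \otimes \ol{\si}_\ga$ form a group $V$ of order four, whose average is the projection $P = \iota_0 \iota_0^*$.
Let $V' = W^* V W$, with average $P' = W^* P W$.
A non-trivial reduced word in $V$ and $V'$ has the form $w \otimes \ol{w}$, where $\tau(w) = 0$ by freeness.
Hence traces of polynomials in $P$ and $P'$ can be computed in the regular representation of $V * V'$.

There the ranges of $P$ and $P'$ have orthonormal bases given by the normalized indicator functions of the cosets of $V$ and of $V'$.
The inner product of two such vectors of different types is $1/4$ when the cosets meet, and zero otherwise.
The incidence graph of the cosets is the $4$-regular tree.
Therefore, for $k \geq 1$, the trace of $(P P' P)^k$ is a quarter of the probability that the simple random walk on this tree returns after $2k$ steps.

On the other hand, $H_0^2$ is diagonal with entries $a^*a$ and $aa^*$ for $a = \iota_0^* W \iota_0$, and $a^* a = \iota_0^* P' \iota_0$.
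Thus the moments of $H_0$ with respect to the faithful trace $\mathrm{t}$ are the return probabilities.
By (F3) we get $\nor{H_0} = \sqrt{3}/2$, and the spectrum of $H_0$ is symmetric.
Moreover
\[
\mathrm{t}(\La^{-1}) = G(1) = \frac{3}{2}
\qquad \text{and} \qquad
\mathrm{t}(\La^{-2}) = G(1) + G'(1) = \frac{3}{2} + \frac{9}{4}. \qedhere
\]
\end{proof}

Set $T := R_0^* \La^{-1} \in M_{4,2}(\N_0)$, and for $0 \leq \be \leq 3$ let
\[
Y_\be := R_\be T, \qquad
Y'_\be := - \iota_\be^* (1 \otimes \ol{u}) T, \qquad
Y''_\be := \iota_\be^* (u \otimes 1) T.
\]
The first of these is a $2 \times 2$ matrix, and the other two are $1 \times 2$ rows.
By (\ref{eq:R}) we have $Y_0 = 1$, and $Y_\be = - H_\be \La^{-1}$ for $\be \neq 0$.
Since $T^* T = \La^{-1}$, we also have
\begin{equation}\label{eq:sums}
\sum_{\be = 1}^3 Y_\be^* Y_\be = 2 \La^{-1} - 1
\qquad \text{and} \qquad
\sum_{\be = 0}^3 (Y'_\be)^* Y'_\be = \sum_{\be = 0}^3 (Y''_\be)^* Y''_\be = \La^{-1}.
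\end{equation}

\begin{proposition}\label{P:moments}
Let $Y$ be one of the matrices $\begin{bmatrix} Y_\al & Y_\be \end{bmatrix}$ with $1 \leq \al < \be \leq 3$, or one of the rows $Y'_\be$, $Y''_\be$ with $0 \leq \be \leq 3$.
Then $X := Y^* Y$ satisfies
\[
\nor{X} \leq 28, \qquad \bE(X) = a \cdot 1 \ \text{ for a scalar } a \leq \frac{2}{3}, \qquad \bE((X - a)^2) \leq \frac{25}{4}.
\]
\end{proposition}

\begin{proof}
We use the symmetries of $u$.
The joint distribution of $u$ and $M_2$ is determined by the vanishing of $\tau$ on the words $x_0 u^{\eps_1} x_1 \cdots u^{\eps_k} x_k$, where $k \geq 1$, $\eps_i = \pm 1$, $x_i \in M_2$, and $\tr(x_i) = 0$ whenever $0 < i < k$ and $\eps_i \neq \eps_{i+1}$.
This class of words is preserved by the substitutions $u \mapsto u^*$ and $u \mapsto g u g'$, for unitaries $g, g' \in M_2$.
Each substitution thus extends to a trace preserving automorphism that fixes $M_2$, and so comes from an automorphism of $N_0$.
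Applying such automorphisms to the two legs of $\N_0$ leaves $\bE$ unchanged.
We need four instances.
\begin{enumerate}
\item[(i)] Substituting $\lambda u$ in the first leg only, for $|\lambda| = 1$, sends $W$ to $\lambda W$. This conjugates every $H_\be$ by $\operatorname{diag}(1, \lambda)$.
\item[(ii)] Substituting $u^*$ in both legs sends $W$ to $W^*$. This conjugates every $H_\be$ by the transposition of the two coordinates.
\item[(iii)] Substituting $g u g^*$ in both legs conjugates $W$ by $g \otimes \ol{g}$. This fixes $H_0$, and transforms $(H_1, H_2, H_3)$ and $(Y_1, Y_2, Y_3)$ by a rotation. Every element of $SO(3)$ occurs.
\item[(iv)] Substituting $\si_\ga u$ in both legs fixes $R_0$, and hence $T$. This permutes the $Y'_\be$ and the $Y''_\be$ up to phases, transitively as $\ga$ varies.
\end{enumerate}
By (i) and (ii), we have $\bE(x) = \mathrm{t}(x) 1$ for every $x$ in the unital C*-algebra generated by the $H_\be$.
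This algebra contains $\La^{-1}$ and the $Y_\be$.

First let $Y$ be $Y'_\be$ or $Y''_\be$.
Then $\nor{X} \leq \nor{\La^{-1}} < 8$.
By (iv) and (\ref{eq:sums}) we get $\bE(X) = \bE(\La^{-1})/4 = 3/8$.
Hence $\bE((X - 3/8)^2) \leq \bE(X^2) \leq 8 \, \bE(X) = 3$.

Now let $Y = \begin{bmatrix} Y_\al & Y_\be \end{bmatrix}$.
By (\ref{eq:sums}) we have
\[
\nor{X} \leq \nor{Y_\al}^2 + \nor{Y_\be}^2 \leq 2 (7 + 4 \sqrt{3}) < 28.
\]
There is a rotation that changes the sign of $Y_\al$ and fixes $Y_\be$.
By (iii), the off-diagonal $2 \times 2$ blocks of $\bE(X)$ and of $\bE(X^2)$ therefore vanish.
Their diagonal blocks are scalar.
Cyclic permutations are also rotations, so the numbers $\mathrm{t}(Y_\ga^* Y_\ga)$ and $\mu := \mathrm{t}((Y_\ga^* Y_\ga)^2)$ do not depend on $\ga \in \{1,2,3\}$.
The trace of a product of two positive elements is non-negative, and thus (\ref{eq:sums}) and Proposition \ref{P:tree} give
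\[
3 \, \mathrm{t}(Y_\ga^* Y_\ga) = \mathrm{t}(2 \La^{-1} - 1) = 2
\qquad \text{and} \qquad
3 \mu \leq \mathrm{t}\big( (2 \La^{-1} - 1)^2 \big) = 10.
\]
In particular $\bE(X) = 2/3$.
Both diagonal blocks of $\bE(X^2)$ are equal to $\mu + \mathrm{t}(Y_\al Y_\al^* Y_\be Y_\be^*)$, which is at most $2 \mu$ by the Cauchy--Schwarz inequality.
We conclude that
\[
\bE((X - 2/3)^2) \leq \frac{20}{3} - \frac{4}{9} = \frac{56}{9} < \frac{25}{4}. \qedhere
\]
\end{proof}

\subsection{A small diagonal}

Fix $\nu := \binom{12}{6} = 924$, and set
\[
N := N_0 * L(\bZ/\nu\bZ) \qquad \text{and} \qquad \N := N \vt \ol{N}.
\]
Let $v$ be the generating unitary of $L(\bZ/\nu\bZ)$.
We index its minimal spectral projections $f_I$ by the $6$-element subsets $I$ of $\{1, \dots, 12\}$, and define the projection
\[
Q := \sum_I f_I \otimes \ol{f}_I = \frac{1}{\nu} \sum_{k=0}^{\nu - 1} (v \otimes \ol{v})^k \in \N.
\]
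We also write $Q$ for its diagonal amplifications.
Compression by $Q$ turns moment estimates over $\N_0$ into norm estimates.

\begin{proposition}\label{P:powers}
Let $X \in M_l(\N_0)$ be positive, with $\bE(X) = a \cdot 1$ and $\bE((X - a)^2) \leq s^2$ for scalars $a, s \geq 0$.
Then
\[
\nor{Q X Q} \leq a + 2 s \sqrt{2/\nu} + 2 \nor{X} / \nu.
\]
\end{proposition}

\begin{proof}
Let $D$ be the projection of $L^2(N)$ onto the closed span of the reduced words whose first letter is a trace zero element of $N_0$, and let $\ol{D} = JDJ$.
Then $(1 - D) x (1 - D) = \tau(x) (1 - D)$ for $x \in N_0$.
By normality, the projection $\Pi := (1 - D) \otimes (1 - \ol{D})$ satisfies
\begin{equation}\label{eq:Pi}
\Pi X' \Pi = \bE(X') \Pi \quad \text{for all } X' \in M_l(\N_0).
\end{equation}

For $0 < k < \nu$ the range of $v^k D v^{-k}$ is spanned by words that start with the letter $v^k$.
Hence the projections $v^k D v^{-k}$, for $0 \leq k < \nu$, are mutually orthogonal.
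Let $\xi \in \bC^l \otimes L^2(N) \otimes L^2(N)$ be a unit vector with $Q \xi = \xi$.
As $\xi$ is fixed by $v \otimes \ol{v}$, the $\nu$ orthogonal vectors $(v^k D v^{-k} \otimes 1) \xi$ have equal norms.
Therefore $\nor{(D \otimes 1) \xi}^2 \leq 1/\nu$, and the same holds in the second leg.
Since $1 - \Pi \leq D \otimes 1 + 1 \otimes \ol{D}$, the vector $\eta := (1 - \Pi) \xi$ satisfies $\nor{\eta}^2 \leq 2/\nu$.

By (\ref{eq:Pi}) we have $\Pi (X - a) \Pi = 0$ and $\nor{(X - a) \Pi} \leq s$.
Thus
\[
\sca{(X - a) \xi, \xi} = 2 \operatorname{Re} \sca{(X - a) \Pi \xi, \eta} + \sca{(X - a) \eta, \eta} \leq 2 s \nor{\eta} + \nor{X} \nor{\eta}^2,
\]
and the estimate follows.
\end{proof}

\begin{corollary}\label{C:room}
For distinct $\al, \be \in \{1,2,3\}$, and for $0 \leq \ga \leq 3$, we have
\[
Y_\al Q Y_\al^* + Y_\be Q Y_\be^* \leq 1, \qquad Y'_\ga Q (Y'_\ga)^* \leq 1, \qquad Y''_\ga Q (Y''_\ga)^* \leq 1.
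\]
\end{corollary}

\begin{proof}
Each left hand side has the form $Y Q Y^*$ with $Y$ as in Proposition \ref{P:moments}.
Proposition \ref{P:powers} gives
\[
\nor{Y Q Y^*} = \nor{Q Y^* Y Q} \leq \frac{2}{3} + \frac{5}{\sqrt{462}} + \frac{28}{462} < \frac{2}{3} + \frac{5}{21} + \frac{2}{33} = \frac{223}{231}. \qedhere
\]
\end{proof}

\subsection{The measurement}

One more copy of $M_2$ is needed, to accommodate the graph of $u$.

\begin{theorem}\label{T:32}
Let $M := M_2 \otimes M_2 \otimes N$, with $N$ as above.
Then the source $\cS(M)$ has a $32$-colouring.
\end{theorem}

\begin{proof}
We use the basis $\{\sqrt{2}\, e_{ij}\}$ for the first copy of $L^2(M_2)$, and the Pauli basis for the second.
The node algebra becomes $M_{16}(\N)$, with indices $(ij, \be)$ for $i, j \in \{1,2\}$ and $0 \leq \be \leq 3$.
We partition the indices into the twelve sectors
\[
\Delta_\be := \{(11, \be), (22, \be)\}, \qquad \Delta'_\be := \{(12, \be)\}, \qquad \Delta''_\be := \{(21, \be)\}.
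\]

\smallskip
\noindent
\emph{Step 1: twelve colours from the graph of $u$.}
Let $w_\pm$ be the columns $(1, \pm u)$ over $M_2 \otimes N$.
Then $e := w_+ w_+^*/2$ is a projection in $M$, with $1 - e = w_- w_-^*/2$.
The column $C := w_+ \otimes \ol{w}_-$ over $M_4(\N)$ has the entries
\[
1, \qquad - 1 \otimes \ol{u}, \qquad u \otimes 1, \qquad - W
\]
in the positions $11$, $12$, $21$, $22$, and it satisfies $(e \otimes (1 - \ol{e})) C = C$.
Hence
\[
E := (CT) \, Q \, (CT)^*
\]
is supported under the cut of $e$, and so it is null.
The rows of $CT$ in the sectors $\Delta_\be$, $\Delta'_\be$ and $\Delta''_\be$ are $Y_\be$, $Y'_\be$ and $Y''_\be$, respectively.

Let $\zeta = \exp(2 \pi \mathrm{i}/3)$, and consider the twelve unitaries
\[
g = \operatorname{diag}(1, \zeta^k) \otimes \si_\ga \in M_2 \otimes M_2, \qquad 0 \leq k \leq 2, \quad 0 \leq \ga \leq 3.
\]
The operator $g \otimes \ol{g}$ multiplies the basis vector $(ij, \be)$ by $\zeta^{k(i-j)} \chi_\be(\ga)$, where the sign $\chi_\be(\ga)$ is defined by $\si_\ga \si_\be \si_\ga = \chi_\be(\ga) \si_\be$.
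In this way the twelve sectors correspond to the twelve characters of $\bZ/3\bZ \times (\bZ/2\bZ)^2$.
Consequently the twelve null elements $\frac{1}{12} (g \otimes \ol{g}) E (g \otimes \ol{g})^*$ add up to the block diagonal part of $E$ with respect to the sectors.

Recall that $Y_0 = 1$.
What remains of the identity is block diagonal, with the blocks
\begin{align*}
& 1 - Q \ \text{ on } \Delta_0, && 1 - Y_\be Q Y_\be^* \ \text{ on } \Delta_\be \text{ for } \be \neq 0, \\
& 1 - Y'_\be Q (Y'_\be)^* \ \text{ on } \Delta'_\be, && 1 - Y''_\be Q (Y''_\be)^* \ \text{ on } \Delta''_\be.
\end{align*}

\smallskip
\noindent
\emph{Step 2: two colours for the sectors $\Delta'_\be$ and $\Delta''_\be$.}
The sum of the four blocks on the $\Delta'_\be$ is positive by Corollary \ref{C:room}.
It is supported under the cut of $e_{11} \otimes 1 \otimes 1$, and is therefore null.
The four blocks on the $\Delta''_\be$ are treated in the same way, with $e_{22}$ in place of $e_{11}$.

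\smallskip
\noindent
\emph{Step 3: six colours for the sectors $\Delta_1$, $\Delta_2$ and $\Delta_3$.}
Write $k_\be := Y_\be Q Y_\be^*$, and for $\{\al, \be, \ga\} = \{1,2,3\}$ set
\[
h_\ga := \tfrac{1}{2} (1 - k_\al - k_\be + k_\ga) \in M_2(\N).
\]
These elements are positive by Corollary \ref{C:room}, and $h_\al + h_\ga = 1 - k_\be$.
We let them act on the indices $11$ and $22$, and extend them by zero on $12$ and $21$.
The three blocks under consideration then add up to
\[
\sum_{\be = 1}^3 \iota_\be \iota_\be^* \otimes (1 - k_\be) = \sum_{\ga = 1}^3 (\iota_\al \iota_\al^* + \iota_\be \iota_\be^*) \otimes h_\ga,
\]
where $\al$ and $\be$ on the right are the two indices different from $\ga$.
Now $\iota_\al \iota_\al^* + \iota_\be \iota_\be^*$ is the projection of $L^2(M_2)$ onto the matrices that anticommute with $\si_\ga$.
It is thus the sum of the cuts of the two projections $(1 \pm \si_\ga)/2$.
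Accordingly, each of the three terms on the right splits into two positive elements, supported under the cuts of $1 \otimes \frac{1}{2}(1 \pm \si_\ga) \otimes 1$.

\smallskip
\noindent
\emph{Step 4: twelve colours for the sector $\Delta_0$.}
For distinct $6$-element subsets $I$ and $I'$ of $\{1, \dots, 12\}$, let $c(I, I') := \min (I \setminus I')$.
Then
\[
1 - Q = \sum_{c = 1}^{12} Q_c, \qquad \text{where } Q_c := \sum_{c(I, I') = c} f_I \otimes \ol{f}_{I'}.
\]
The projection $Q_c$ lies under the cut of $p_c := \sum_{I \ni c} f_I$.
Hence the block $Q_c$ on $\Delta_0$ lies under the cut of $1 \otimes 1 \otimes p_c$, and it is null.

\smallskip
We have written the identity as a sum of $12 + 2 + 6 + 12 = 32$ null elements.
\end{proof}

\subsection{Finite dimensional algorithms}

We finish by passing to matrices, which gives our bound for question (II).

\begin{theorem}\label{T:findim}
For every $\eps > 0$ there are $k \geq 1$ and positive elements $E_1, \dots, E_{32} \in M_k \otimes M_k$ with sum $1$, such that $\sum_c \sca{E_c}_2 < \eps$ for the source $\cS(M_k)$.
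Consequently, a one-way one-round anonymous quantum-LOCAL algorithm can properly $32$-colour directed cycles with high probability.
\end{theorem}

\begin{proof}
Let $\{E_c\}$ be the colouring of Theorem \ref{T:32}.
The algebra $N$ is contained in $M_2 * L(\bZ) * L(\bZ/\nu\bZ)$.
By (F4), the algebra $M = M_4 \otimes N$ has a trace preserving embedding $x \mapsto (x_j)_j$ in an ultraproduct $\prod_\U M_{k_j}$.
The $*$-homomorphism $x \otimes \ol{y} \mapsto (x_j \otimes \ol{y}_j)_j$ preserves the traces, and so it extends to a normal embedding
\[
M \vt \ol{M} \longrightarrow \prod\nolimits_\U (M_{k_j} \otimes M_{k_j}).
\]
This embedding intertwines the two tracial slice maps with their coordinatewise versions.
Indeed, this is clear on elementary tensors, and the slice maps are contractive for the $2$-norms.

Lift each $E_c$ to a sequence of positive contractions, and let $S_j$ be the sum of the $j$-th lifts, so that $\lim_\U \nor{S_j - 1}_2 = 0$.
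Multiply the $j$-th lifts on both sides by $\max(S_j, 1)^{-1/2}$, and add $1 - \min(S_j, 1)$ to the first one.
We obtain positive lifts $(E_{c,j})_j$ with $\sum_c E_{c,j} = 1$ for every $j$.
Formula (\ref{eq:two}) and the intertwining of the slice maps give
\[
\lim_\U \sum_c \sca{E_{c,j}}_2 = \sum_c \sca{E_c}_2 = 0,
\]
which proves the first assertion.

For the algorithm, every node prepares $\Phi \in \bC^k \otimes \bC^k$ and sends one half to its successor.
It then measures the half it received together with the half it kept.
Each edge is monochromatic with probability less than $\eps$.
On a cycle of length $n$, the choice $\eps = n^{-C-1}$ bounds the total probability of failure by $n^{-C}$.
\end{proof}

\subsection{Applications and remarks}

\begin{remark}[Infinitely many qubits]
An infinite sequence of EPR pairs is the source $\cS(\mathcal{R})$ of the hyperfinite II$_1$ factor $\mathcal{R}$.
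Since $\mathcal{R}$ contains every $M_k$ unitally, Theorem \ref{T:findim} shows that measurements with $32$ outcomes achieve an arbitrarily small error for this source.
By Corollary \ref{C:inj} the error is never zero, whatever the number of outcomes.
The same corollary applies to every entangled vector in a tensor product of two Hilbert spaces.
\end{remark}

\begin{remark}[Three colours]
A proper $q$-colouring of a cycle can be reduced to a $3$-colouring in $q - 3$ classical rounds, by removing one colour at a time.
Hence the conditions of Theorem \ref{T:char} are also equivalent to the existence of a single protocol that $3$-colours all cycles with probability one.
\end{remark}

\begin{remark}[Further questions]
We do not claim that $32$ is optimal, and the exact value in question (II) is left open.
The criterion of Theorem \ref{T:char} covers all sources, but its translation into non-injectivity in Corollary \ref{C:II1} uses the trace.
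We do not know whether $(A, A', \Om)$ satisfies the criterion for every non-injective factor $A$ and every unit vector $\Om$.
\end{remark}

\end{document}
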